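\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Murphy's law for linked Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex configuration of lattices over a discrete valuation ring determines two models of the Grassmannian $\Gr(r,d)$: the Mustafin degeneration and the linked Grassmannian. They agree for $r=1$ and for several classes of configurations. He and Zhang singled out the star of a vertex in an apartment as the case to understand next. We show that its linked Grassmannian is neither flat nor irreducible for all but finitely many pairs $(r,d)$ with $2\le r\le d-2$. For $r=3$, every singularity defined over $\Z$ occurs on the special fibre. For $r=2$, conditions on boundedly many lattices at a time do not cut out the Mustafin degeneration. We also determine the flag types whose Mustafin degenerations always have reduced special fibre.
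\end{abstract}

\maketitle

\section{Introduction}

Let $\O$ be a discrete valuation ring with fraction field $K$, uniformizer $\pi$ and algebraically closed residue field $\kappa$. Let $\Gamma=\{[L_1],\dots,[L_s]\}$ be a set of homothety classes of lattices in $K^d$. The \emph{Mustafin degeneration} $\M_r(\Gamma)$ is the closure of the diagonal copy of $\Gr(r,K^d)$ in $\prod_i\Gr(r,L_i)$. The \emph{linked Grassmannian} $\LG_r(\Gamma)$ is the closed subscheme of this product consisting of the tuples $(W_i)$ such that, whenever $\pi^eL_i\subseteq L_j$, multiplication by $\pi^e$ maps $W_i$ into $W_j$. The configuration $\Gamma$ is \emph{convex} if it is closed under intersection of representatives. For projective space, both models are described by work of Cartwright, H\"abich, Sturmfels and Werner \cite[Theorem~2.3]{CHSW} and of Faltings \cite{Fa}:

\begin{theorem}\label{thm:known}
The scheme $\M_1(\Gamma)$ is normal and Cohen--Macaulay, and its special fibre is reduced with rational components. If $\Gamma$ is convex, then $\LG_1(\Gamma)=\M_1(\Gamma)$.
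\end{theorem}

The two models have the same generic fibre, so $\LG_r(\Gamma)$ is flat exactly when it equals $\M_r(\Gamma)$. Flatness and irreducibility of linked Grassmannians are the geometric input to smoothing theorems for limit linear series \cite{HO,HZ1,HZ2}.

We show that every conclusion of Theorem~\ref{thm:known} fails in higher rank, already for the star of a vertex in a single apartment.

\subsection*{The Star of a Vertex}
For $S\subseteq[d]=\{1,\dots,d\}$, put
\[
 L_S=\bigoplus_{j\in S}\pi\O e_j\oplus\bigoplus_{j\notin S}\O e_j,
 \qquad \Sigma_d=\{[L_S]\mid S\subseteq[d]\}.
\]
This configuration is closed under both sums and intersections. It is the orbit $\mathbb S_d\cdot\omega$ of the standard alcove under the symmetric group. In \cite[Section~1]{HZ2}, He and Zhang propose the study of $\LG_r(\Sigma_d)$ as the likely source of a general smoothing theorem. We decide its flatness and irreducibility in all but finitely many cases.

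\begin{theorem}\label{thm:nonflat}
Suppose that one of the following holds:
\begin{itemize}
\item $3\le r\le d-3$ and $d\ge9$;
\item $(r,d)=(4,8)$;
\item $r\in\{2,d-2\}$ and $d\ge23$.
\end{itemize}
Then $\LG_r(\Sigma_d)$ has an irreducible component contained in its special fibre. In particular, it is neither flat nor irreducible.
\end{theorem}

The cases $r=1$ and $r=d-1$ are flat, by Theorem~\ref{thm:known} and duality. Up to replacing $r$ by $d-r$, the pairs that we do not decide are $(2,d)$ for $4\le d\le22$, and $(3,6)$, $(3,7)$, $(3,8)$.

In rank three, the singularities are arbitrary. Following Vakil \cite{Va}, we say that the singularity of a pointed scheme $(X,x)$ \emph{occurs on} $Y$ if some pointed scheme maps smoothly both to $(X,x)$ and to $Y$.

\begin{theorem}\label{thm:murphy}
Let $I\subseteq\Z[x_1,\dots,x_n]$ be an ideal. Let $X$ be the $\O$-scheme that it defines, and put $D=\Spec\O[x_1,\dots,x_n][I/\pi]$. There is an integer $d$ such that:
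\begin{enumerate}
\item every singularity of $X_\kappa$ occurs on the special fibre of $\LG_3(\Sigma_d)$;
\item the singularity of $D$ at any point of its special fibre occurs on $\M_3(\Sigma_d)$, through smooth morphisms over $\O$.
\end{enumerate}
\end{theorem}

It follows that $\M_3(\Sigma_d)$ need not be normal or Cohen--Macaulay. Its special fibre can have components of any multiplicity, and components that are not unirational (Example~\ref{ex:bad}).

The proof rests on explicit equations for $\LG_r(\Sigma_d)$ over the stratum of a paving matroid. There the linked Grassmannian is obtained by formally dividing the equations of the stratum by $\pi$, and it ignores all relations among those equations.

In rank two, matroid strata are smooth and a different construction is needed. The linking conditions involve two lattices at a time, so one might hope to recover $\M_r(\Gamma)$ from conditions involving three or more. No fixed number suffices.

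\begin{theorem}\label{thm:nohelly}
Let $r,h\ge2$. For all sufficiently large $d$, there is a $\kappa$-point of $\LG_r(\Sigma_d)$ that does not lie in $\M_r(\Sigma_d)$, although its image lies in $\M_r(\Gamma)$ for every $\Gamma\subseteq\Sigma_d$ with $|\Gamma|\le h$.
\end{theorem}

Finally, we consider the Mustafin degenerations of arbitrary flag varieties, introduced by H\"abich \cite{Ha}. We show that their special fibres are always reduced only for projective spaces and point--hyperplane varieties (Theorem~\ref{thm:flags}).

\subsection*{Related Work}
Flatness of $\LG_r(\Gamma)$ was proved by G\"ortz \cite{Go} for a simplex, by Helm and Osserman \cite{HO} for chains, and by He and Zhang \cite{HZ1,HZ2} for locally linearly independent and locally weakly independent configurations. The special fibre of a linked Grassmannian is a quiver Grassmannian. Reineke \cite{Re} showed that general quiver Grassmannians realize all projective varieties, whereas here the representation is fixed by $d$.

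We use Mn\"ev's universality theorem \cite{Mn} in the form due to Lafforgue \cite{Laf}. The use of a classical incidence theorem to produce an extra component has a precedent in Alexeev's example for the moduli of hyperplane arrangements; see \cite{HKT}. H\"abich \cite[Section~2]{Ha} observed that a multiplicity-free diagonal gives a generically reduced special fibre. Section~\ref{sec:flags} strengthens this observation and proves its converse, using the theorem and the degeneration method of Brion \cite{Br,Br2}.

\subsection*{Organization of the Paper}
Section~\ref{sec:review} fixes coordinates and explains how to change $r$ and $d$. Section~\ref{sec:murphy} gives the local equations and proves Theorem~\ref{thm:murphy}. Section~\ref{sec:two} treats rank two and proves Theorems~\ref{thm:nonflat} and~\ref{thm:nohelly}. Section~\ref{sec:flags} deals with arbitrary flag types.

\section{Linked Grassmannians: Review}\label{sec:review}

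We identify $L_S$ with $\O^d$ by the basis $\pi e_j$ $(j\in S)$, $e_j$ $(j\notin S)$. Let $D_S$ be the diagonal matrix with entry $\pi$ at the places in $S$ and $1$ elsewhere. For $S\subseteq S'$, the inclusion $L_{S'}\subseteq L_S$ has matrix $D_{S'\setminus S}$.

Let $S,S'$ be proper subsets of $[d]$ with $S'\not\subseteq S$. The least $e$ with $\pi^eL_S\subseteq L_{S'}$ is $1$, and the resulting map is the composite $L_S\subseteq L_\varnothing\cong L_{[d]}\subseteq L_{S'}$. Consequently, a point of $\LG_r(\Sigma_d)$ over an $\O$-algebra $R$ is a family of rank $r$ subbundles $W_S\subseteq R^d$ such that
\begin{equation}\label{eq:link}
 W_{[d]}=W_\varnothing,\qquad W_{S\cup\{j\}}D_{\{j\}}\subseteq W_S\quad(j\notin S).
\end{equation}
We write vectors as rows, and denote the Pl\"ucker coordinates by $p_B$.

Call a tuple indexed by a configuration $\Gamma$ \emph{liftable} if it lies in $\M_r(\Gamma)$. The special fibre of $\M_r(\Gamma)$ has pure dimension $r(d-r)$. Thus the special fibre of $\LG_r(\Gamma)$ contains a non-liftable point as soon as its dimension is larger than this. Any irreducible component of $\LG_r(\Gamma)$ through a non-liftable point lies in the special fibre.

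The dual of $L_S$ is homothetic to the lattice attached to $[d]\setminus S$ in the dual basis. Taking annihilators therefore gives an isomorphism $\LG_r(\Sigma_d)\cong\LG_{d-r}(\Sigma_d)$, which preserves liftability.

\begin{lem}\label{lem:extend}
Let $w=(W_S)$ be a non-liftable $\kappa$-point of $\LG_r(\Sigma_d)$. Then
\[
 (W_{S\cap[d]}\oplus0)_{S\subseteq[d+1]}
 \quad\text{and}\quad
 (W_{S\cap[d]}\oplus\kappa)_{S\subseteq[d+1]}
\]
are non-liftable points of $\LG_r(\Sigma_{d+1})$ and $\LG_{r+1}(\Sigma_{d+1})$, respectively. If all subtuples of $w$ with at most $h$ entries are liftable, then the same is true of both new points.
\end{lem}

\begin{proof}
Both tuples satisfy \eqref{eq:link}. The operations $W\mapsto W\oplus0$ and $W\mapsto W\oplus\O$ define morphisms of Grassmannians over $\O$ that respect the diagonals in the generic fibres. Hence they preserve liftability of subtuples.

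Near the first point, forgetting the last coordinate defines a morphism to $\prod_{S\subseteq[d]}\Gr(r,L_S)$. Near the second, so does intersecting with the last coordinate hyperplane. These morphisms also respect the generic diagonals, so they take liftable points to liftable points. Each sends the new point to $w$.
\end{proof}

\section{A Universality Theorem in Rank Three}\label{sec:murphy}

We prove Theorem~\ref{thm:murphy} in two steps. The first identifies an open subscheme of $\LG_r(\Sigma_d)$ in terms of a matroid stratum. The second compares the flat closures attached to different embeddings of a singularity.

\subsection{Step 1: Equations over a Paving Matroid}

Let $M$ be a matroid of rank $r$ on $[d]$. Assume that $M$ is \emph{paving}, that is, every set of at most $r-1$ elements is independent. Let $\mathcal H$ be the set of flats of rank $r-1$ with at least $r$ elements. A set that is neither independent nor spanning has rank $r-1$ and lies in a unique $H\in\mathcal H$. Put
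\[
 N=\sum_{H\in\mathcal H}(|H|-r+1).
\]

Let $U\subseteq\Gr(r,\O^d)$ be the affine open set on which $p_B$ is invertible for every basis $B$ of $M$. The \emph{stratum} $Y_M\subseteq U$ is defined by the vanishing of all other Pl\"ucker coordinates.

For each $S$, choose a basis $B_S$ with $|B_S\cap S|=\operatorname{rank}S$, taking $B_{[d]}=B_\varnothing$. A subbundle with $p_B$ invertible is the row space of a unique matrix, with rows indexed by $B$, whose columns in $B$ form the identity. We call this its \emph{$B$-matrix}.

For $H\in\mathcal H$, write $B_H\setminus H=\{i_H\}$. For $j\in H\setminus B_H$, let $f_{H,j}$ be the $(i_H,j)$ entry of the $B_H$-matrix of the universal subbundle on $U$. These $N$ functions generate the ideal of $Y_M$. Indeed, each is a unit times the Pl\"ucker coordinate of a non-basis. Conversely, where the $f_{H,j}$ vanish, all the columns in $H$ have $i_H$-th entry zero, and every non-basis lies in some $H$.

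\begin{prop}\label{prop:local}
Let $\mathcal U\subseteq\LG_r(\Sigma_d)$ be the open subscheme on which $W_\varnothing\in U$ and every $p_{B_S}(W_S)$ is invertible. Then $\mathcal U$ is isomorphic over $U$ to
\[
 Z=\Spec\O(U)[c_{H,j}]\big/(\pi c_{H,j}-f_{H,j}).
\]
In particular,
\[
 \mathcal U_\kappa\cong(Y_M)_\kappa\times\A^N,\qquad
 \mathcal U\cap\M_r(\Sigma_d)\cong\Spec\O(U)[f_{H,j}/\pi].
\]
\end{prop}

\begin{proof}
Consider a point of $\mathcal U$ over an $\O$-algebra, and fix $S$. Let $A$ and $A_S$ be the $B_S$-matrices of $W_\varnothing$ and $W_S$. Comparing the columns in $B_S$, we see that the conditions $W_SD_S\subseteq W_\varnothing$ and $W_\varnothing D_{[d]\setminus S}\subseteq W_S$ are equivalent to the following equations, for $i\in B_S$ and $j\notin B_S$:
\begin{equation}\label{eq:entries}
\begin{aligned}
 A_S(i,j)&=A(i,j) &&\text{if $i,j\in S$ or $i,j\notin S$},\\
 A_S(i,j)&=\pi A(i,j) &&\text{if $i\in S$, $j\notin S$},\\
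 \pi A_S(i,j)&=A(i,j) &&\text{if $i\notin S$, $j\in S$}.
\end{aligned}
\end{equation}
The third case does not occur when $S$ is independent or spanning, so for such $S$ the subbundle $W_S$ is determined by $W_\varnothing$. For $S=H\in\mathcal H$, it is determined by $W_\varnothing$ and the entries $c_{H,j}=A_H(i_H,j)$, which satisfy $\pi c_{H,j}=f_{H,j}$. This defines a morphism $\mathcal U\to Z$.

We construct a morphism in the other direction. For one $H$, let $Z_H$ be the scheme over $U$ defined by the variables $c_{H,j}$ and their equations. The $f_{H,j}$ are among the coordinates of an affine space containing $U$ as an open set. Hence $Z_H$ is also open in an affine space over $\O$, and is flat. The scheme $Z$ is the fibre product of the $Z_H$ over $U$.

If $S$ is independent or spanning, then \eqref{eq:entries} defines $W_S$ over $U$. Suppose that $S\subseteq H$ is dependent. The entries $A(i,j)$ in the third line of \eqref{eq:entries} are then unit multiples of Pl\"ucker coordinates $p_C$ with $C\subseteq H$. These are divisible by $\pi$ on $Z_H$, so \eqref{eq:entries} defines $W_S$ over $Z_H$. On the generic fibre, each $W_S$ is the universal subspace written in the basis of $L_S$.

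If $S$ and $S\cup\{j\}$ are both dependent and non-spanning, then they lie in the same $H$. Thus each condition in \eqref{eq:link} concerns subbundles defined over $U$ or over a single $Z_H$. It holds on the generic fibre, and therefore everywhere by flatness. Pulling back to $Z$ gives a morphism $Z\to\mathcal U$, and $Z\to\mathcal U\to Z$ is the identity.

For the other composite, it remains to show that $W_H$ determines $W_S$ when $S\subseteq H$ is dependent. The basis $B_S$ is disjoint from $H\setminus S$, so $A_HD_{H\setminus S}$ and $A_H$ have the same $B_S$-minor. On $Z_H$, this minor is the unit $p_{B_S}/p_{B_H}$. This can be checked on the generic fibre, where it follows from $|B_S\cap H|=|B_H\cap H|$. Hence $W_HD_{H\setminus S}$ is a subbundle of rank $r$. It is contained in $W_S$, so the two are equal.

The final formulas follow by reducing modulo $\pi$ and by dividing out the $\pi$-power torsion.
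\end{proof}

\subsection{Step 2: Comparing Dilatations}

Let $P$ be a smooth affine $\O$-scheme and $Y\subseteq P$ a closed subscheme with ideal $J$. Put
\[
 D(P,Y)=\Spec\O(P)[J/\pi].
\]
This is the dilatation of $P$ along $Y_\kappa$; see \cite[Section~3.2]{BLR}. Its special fibre lies over $Y_\kappa$. Its formation commutes with flat base change on $P$, and
\begin{equation}\label{eq:dil}
 D(P\times\A^m,Y\times0)\cong D(P,Y)\times\A^m.
\end{equation}

\begin{lem}\label{lem:dil}
Let $X\subseteq\A^n_\O$ be closed, and let $\phi\colon Y\to X$ be smooth and surjective. Then the singularity of $D(\A^n,X)$ at any point $z$ of its special fibre occurs on $D(P,Y)$.
\end{lem}

\begin{proof}
Let $x\in X_\kappa$ be the image of $z$, and choose $y\in Y$ over $x$. Let $Y'\subseteq P\times\A^n$ be the graph of $\phi$. Since $P$ is affine, $\phi$ extends to a morphism $P\to\A^n$. Subtracting this extension is an automorphism of $P\times\A^n$ that carries $Y'$ to $Y\times0$. By \eqref{eq:dil}, the scheme $D(P\times\A^n,Y')$ is smooth over $D(P,Y)$.

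On the other hand, $Y'\subseteq P\times X$ is a closed immersion of smooth $X$-schemes. Near $y$, it is cut out by functions $s_1,\dots,s_m$ whose relative differentials are independent. Lift these functions to $P\times\A^n$. On an affine neighbourhood $Q$ of $y$, the map
\[
 \psi=(\mathrm{pr}_2,s_1,\dots,s_m)\colon Q\longrightarrow\A^n\times\A^m
\]
is smooth, and $Y'\cap Q=\psi^{-1}(X\times0)$. Therefore $D(Q,Y'\cap Q)$ is the base change of $D(\A^n,X)\times\A^m$ along $\psi$. It is smooth over $D(\A^n,X)$, and it has a point over $z$ because $\psi(y)=(x,0)$. It is also open in $D(P\times\A^n,Y')$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:murphy}}

We use the following form of Mn\"ev's theorem \cite[Th\'eor\`eme~I.14]{Laf}. For every affine scheme $X$ of finite type over $\Z$, there is a matroid $M$ of rank three whose space of realizations by points of $\PP^2$, modulo $\mathrm{PGL}_3$, is an open subscheme of some $X\times\A^m$ that surjects onto $X$. Repeated points do not affect this space, so we may take $M$ to be simple, and hence paving. The stratum $Y_M$ is a torus bundle over the space of realizations.

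\begin{proof}[Proof of Theorem~\ref{thm:murphy}]
After base change to $\O$, we obtain a paving matroid $M$ of rank three on some $[d]$ and a smooth surjection $Y_M\to X$. By Proposition~\ref{prop:local}, the scheme $(Y_M)_\kappa\times\A^N$ is open in the special fibre of $\LG_3(\Sigma_d)$. This proves (1). By the same proposition, $D(U,Y_M)$ is open in $\M_3(\Sigma_d)$, and Lemma~\ref{lem:dil} proves (2).
\end{proof}

\begin{example}\label{ex:bad}
Each of the following phenomena occurs on $\M_3(\Sigma_d)$ for a suitable $d$.
\begin{itemize}
\item For $I=(x^m)$, we have $D=\Spec\O[x,y]/(\pi y-x^m)$. This gives a component of multiplicity $m$ in the special fibre.

\item Choose $I$ so that $X_\kappa$ is a smooth affine curve of genus one. Some component of the special fibre then dominates $X_\kappa$, and is not unirational.

\item Take $I=(x^4,x^3y,xy^3,y^4)$, and let $R=\O[x,y][I/\pi]$, graded by degree in $x$ and $y$. Its piece of degree four shows that $u=x^2y^2/\pi$ is not in $R$. Multiplying $u$ by $\pi$, $x$, $y$ or a generator of $I/\pi$ gives an element of $R$. For instance,
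\[
 xu=y\cdot\frac{x^3y}{\pi},\qquad
 \frac{x^4}{\pi}\,u=\Bigl(\frac{x^3y}{\pi}\Bigr)^2,\qquad
 \frac{x^3y}{\pi}\,u=\frac{x^4}{\pi}\cdot\frac{xy^3}{\pi},
\]
and the remaining cases are trivial or symmetric to these. Thus the maximal ideal $(\pi)+R_+$, which has height at least two, is an associated prime of $R/\pi R$. Serre's condition $S_2$ fails, so $\M_3(\Sigma_d)$ is neither normal nor Cohen--Macaulay.
\end{itemize}
\end{example}

Two classical configurations give excess dimension for small $d$.

\begin{example}\label{ex:pappus}
A Pappus configuration in $\PP^2_\kappa$ is determined by two lines and three points on each, so it depends on $10$ parameters. Let $M$ be the matroid of the nine points of a general one. Adding nine column scalings and dividing by $\GL_3$ gives $\dim(Y_M)_\kappa\ge10+9-9=10$. The nine lines of the configuration give $N\ge9$. By Proposition~\ref{prop:local},
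\[
 \dim\LG_3(\Sigma_9)_\kappa\ge19>18=\dim\Gr(3,9).
\]

Next, take four general concurrent lines in $\PP^3_\kappa$ and two general points on each. No three of the eight points are collinear, so their matroid is paving. The configuration depends on $3+8+8=19$ parameters, whence $\dim(Y_M)_\kappa\ge19+8-16=11$. The six planes spanned by pairs of lines give $N\ge6$. Therefore
\[
 \dim\LG_4(\Sigma_8)_\kappa\ge17>16=\dim\Gr(4,8).
\]
\end{example}

\section{Rank Two and Graphs of Large Girth}\label{sec:two}

Let $\mathsf A,\mathsf B,\mathsf C$ be nonempty finite sets of integers with $|\mathsf B|\ge2$. Let $G$ be the bipartite graph on $\mathsf A\sqcup\mathsf C$ whose edge set is
\[
 E=\{(\alpha,\gamma)\in\mathsf A\times\mathsf C\mid\gamma-\alpha\in\mathsf B\}.
\]
Put $d=|\mathsf A|+|\mathsf B|+|\mathsf C|$. We attach a free parameter to each edge of $G$, in such a way that each lattice of $\Sigma_d$ sees at most one parameter.

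\begin{prop}\label{prop:graph}
There is an injective morphism $(\kappa^\times)^E\to\LG_2(\Sigma_d)_\kappa$. If $G$ has no cycle of length at most $h$, then for every point of the image, all subtuples with at most $h$ entries are liftable.
\end{prop}

\begin{proof}
Choose $a\ge1$ bounding the absolute values of all elements of the three sets. Let $t$ be a root of $\pi$ with $0<v(t)<1/(13a)$, where $v(\pi)=1$. For units $\xi_\alpha,\eta_\gamma\in\O^\times$, let $W(\xi,\eta)\subseteq K(t)^d$ be the row space of the matrix with columns
\[
 x_\alpha=\binom{\xi_\alpha t^\alpha}{0},\qquad
 z_\beta=t^{-5a}\binom{1}{t^\beta},\qquad
 y_\gamma=\binom{0}{\eta_\gamma t^\gamma},
\]
where $\alpha\in\mathsf A$, $\beta\in\mathsf B$ and $\gamma\in\mathsf C$. Its nonzero minors are
\begin{align*}
 [z_\beta,z_{\beta'}]&=t^{-10a}(t^{\beta'}-t^\beta), &
 [x_\alpha,y_\gamma]&=\xi_\alpha\eta_\gamma t^{\alpha+\gamma},\\
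 [x_\alpha,z_\beta]&=\xi_\alpha t^{\alpha+\beta-5a}, &
 [z_\beta,y_\gamma]&=\eta_\gamma t^{\gamma-5a}.
\end{align*}
Their orders in $t$ lie in $[-11a,-9a]$ for two $z$-columns, in $[-7a,-3a]$ for one $z$-column, and in $[-2a,2a]$ for none. In particular, their valuations differ by less than $1$.

In the basis of $L_S$, the Pl\"ucker coordinates of $W(\xi,\eta)$ are $\pi^{-|B\cap S|}p_B$. Call $B$ \emph{leading} if this coordinate has least valuation. The leading coordinates determine the reduction of $W(\xi,\eta)$ in $L_S$. They are found by first maximizing $|B\cap S|$ among the nonzero minors, and then minimizing the order in $t$. There are three cases.
\begin{enumerate}
\item The set $S$ contains at least two $z$-columns, or contains no $x$-column and no $y$-column. Then every leading pair consists of two $z$-columns, and its minor does not involve $\xi$ or $\eta$.

\item The set $S$ is nonempty and contains no $z$-column. If it contains an $x$-column, there is only one leading pair. Otherwise the leading pairs are the $\{z_\beta,y_\gamma\}$ with $\gamma$ least in $S$ and $\beta$ arbitrary, and their minors are equal.

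\item The set $S$ contains exactly one $z$-column $z_\beta$, and at least one other column. Let $\alpha$ and $\gamma$ be the least indices of the $x$-columns and $y$-columns in $S$, when these exist. Only $\{x_\alpha,z_\beta\}$ and $\{z_\beta,y_\gamma\}$ can be leading. Both are leading exactly when both exist and $\alpha+\beta=\gamma$. The ratio of their minors is then $\xi_\alpha/\eta_\gamma$.
\end{enumerate}
In the last situation, we say that $S$ \emph{sees} the edge $(\alpha,\gamma)$. If $S$ sees no edge, then the reduction in $L_S$ is independent of $\xi$ and $\eta$.

For $\lambda\in(\kappa^\times)^E$, define $W_S(\lambda)$ as follows. If $S$ sees no edge, take this constant reduction. If $S$ sees the edge $(\alpha,\gamma)$, take the plane whose only nonzero Pl\"ucker coordinates are the two leading ones, with ratio $\lambda_{\alpha\gamma}$. The edge $(\alpha,\gamma)$ is seen by $\{x_\alpha,z_{\gamma-\alpha},y_\gamma\}$, so $\lambda\mapsto(W_S(\lambda))_S$ is an injective morphism.

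Suppose that the edges seen by $S_1,\dots,S_h$ form a forest. Proceeding from a root of each tree, we can choose $\xi$ and $\eta$ so that $\xi_\alpha/\eta_\gamma$ reduces to $\lambda_{\alpha\gamma}$ on all these edges. Then $W(\xi,\eta)$ reduces to $W_{S_i}(\lambda)$ for every $i$, so this subtuple is liftable. This proves the second assertion. Two edges always form a forest, and each linking condition involves only two lattices. Hence the whole tuple lies in $\LG_2(\Sigma_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonflat}]
Take $\mathsf A=\{0,\dots,6\}$, $\mathsf B=\{0,\dots,7\}$ and $\mathsf C=\{3,\dots,10\}$. Then $d=23$, and
\[
 |E|=4+5+6+7+7+6+5+4=44>42=\dim\Gr(2,23).
\]
Together with Example~\ref{ex:pappus} and duality, this gives non-liftable points for $(r,d-r)$ equal to
\[
 (2,21),\quad(21,2),\quad(3,6),\quad(6,3),\quad(4,4).
\]
Lemma~\ref{lem:extend} allows us to increase either entry, and this covers all the stated cases.
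\end{proof}

\begin{rmk}
Take $\mathsf A=\mathsf B=\{0,\dots,n-1\}$, and let $\mathsf C$ consist of $n$ middle values of $\mathsf A+\mathsf B$. Then $|E|=n^2-\lfloor n^2/4\rfloor$. For $d=3n$, the special fibre of $\LG_2(\Sigma_d)$ therefore has dimension at least $d^2/12$, while the generic fibre has dimension $2d-4$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:nohelly}]
By Lemma~\ref{lem:extend}, it suffices to treat $r=2$ and one value of $d$. By a theorem of Erd\H{o}s and Sachs \cite{ES}, there is a finite $5$-regular graph of girth greater than $h$. Its bipartite double cover $G_0$ has the same two properties.

Let $G_0$ have $m$ vertices, and label them by $2^1,\dots,2^m$. Denote the two sides by $\mathsf A_0$ and $\mathsf C_0$. The differences $\gamma-\alpha$ with $\alpha\in\mathsf A_0$ and $\gamma\in\mathsf C_0$ are distinct, and have absolute value less than $2^m$. Let $\mathsf B$ consist of the $5m/2$ differences along the edges of $G_0$, and put
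\[
 \mathsf A=\mathsf A_0+2^{m+1}\{0,\dots,10\},\qquad
 \mathsf C=\mathsf C_0+2^{m+1}\{0,\dots,10\}.
\]
Then $G$ is a disjoint union of eleven copies of $G_0$. Hence $d=27m/2$ and $|E|=55m/2>2d$. The family of Proposition~\ref{prop:graph} has dimension greater than $2d-4$, so it contains a non-liftable point. All subtuples of that point with at most $h$ entries are liftable.
\end{proof}

\section{Reducedness for Arbitrary Flag Types}\label{sec:flags}

Let $F\subseteq\{1,\dots,d-1\}$ be nonempty, and let $X$ be the variety of flags in dimension $d$ whose members have the dimensions in $F$. Define $\M_F(\Gamma)$ as the closure of the generic diagonal, as before.

Fix $s$, and let $\Delta$ be the diagonal in $Y=X^s$. This is a flag variety of $\GL_d^s$, in which we fix a Borel subgroup $B$. Write $Y_w$ for its Schubert variety of dimension $\ell(w)$, and $Y^w$ for the opposite Schubert variety, of codimension $\ell(w)$. In the expansion $[\Delta]=\sum c_w[Y_w]$, the coefficients $c_w$ are the intersection numbers of $s$ Schubert classes on $X$.

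We use Brion's theorem \cite[Theorem~1]{Br}: over any algebraically closed field, a subvariety of a flag variety whose Schubert coefficients are at most $1$ has a flat degeneration, inside the flag variety, to a reduced Cohen--Macaulay union of Schubert varieties.

\begin{theorem}\label{thm:flags}
The following are equivalent:
\begin{enumerate}
\item $c_w\le1$ for all $w$;
\item $\M_F(\Gamma)_\kappa$ is reduced and Cohen--Macaulay whenever $|\Gamma|\le s$;
\item $\M_F(\Gamma)_\kappa$ is generically reduced whenever $|\Gamma|\le s$.
\end{enumerate}
For $s\ge4$, they hold if and only if $F\subseteq\{1,d-1\}$.
\end{theorem}

\begin{proof}
Repeating lattices if necessary, we identify the schemes $\M_F(\Gamma)$ with $|\Gamma|\le s$ with the closures in $Y_\O$ of the translates $g\Delta_K$, for $g\in\GL_d^s(K)$. By flatness, each special fibre has the same class and the same Hilbert polynomial as $\Delta_\kappa$.

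Assume (1), and let $Z$ be the reduced union of the $Y_w$ with $c_w=1$. By Brion's theorem, $Z$ is Cohen--Macaulay and has the Hilbert polynomial of $\Delta_\kappa$. The closure of the $B$-orbit of $\M_F(\Gamma)_\kappa$ in the Hilbert scheme contains a $B$-fixed point $Z'$. The components of $Z'$ are Schubert varieties, and its class is $[\Delta]$. Thus $Z'\supseteq Z$, and the equality of Hilbert polynomials gives $Z'=Z$. Being reduced and Cohen--Macaulay is an open condition on the Hilbert scheme, so (2) follows. Clearly (2) implies (3).

To show that (3) implies (1), we construct a special fibre whose cycle is $\sum c_wY_w$. By Kleiman's theorem on general translates, there is $g\in\GL_d^s(\O)$ such that $g\Delta_\kappa$ misses every $Y^w$ with $\ell(w)>\dim\Delta$. Let $B_u$ be the unipotent radical of $B$. Choose a diagonal element $\tau$ such that conjugation $u\mapsto\tau^{-1}u\tau$ multiplies every root coordinate of $B_u$ by a positive power of $\pi$.

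Consider the closure of $\tau g\Delta_K$. Any point $z$ of its special fibre is the reduction of $\tau q$ for some $q\in g\Delta(\O')$, where $\O'$ is a valuation ring dominating $\O$. Suppose that $z$ lies in the open cell of $Y_w$. The standard affine chart containing this cell is the product of a subgroup of $B_u$ with the open cell of $Y^w$. We can therefore write $\tau q=uy$, with $u\in B_u(\O')$ and $y\in Y^w(\O')$. Then
\[
 q=(\tau^{-1}u\tau)(\tau^{-1}y).
\]
The first factor reduces to the identity. The second reduces to a point of $Y^w$, since $Y^w$ is closed and stable under the torus. Hence $g\Delta_\kappa$ meets $Y^w$, and $\ell(w)\le\dim\Delta$. The special fibre is thus supported on Schubert varieties of dimension at most $\dim\Delta$. Comparing classes, its cycle is $\sum c_wY_w$.

It remains to determine when (1) holds for $s\ge4$. Suppose that $F$ contains an integer $r$ with $2\le r\le d-2$. The three-dimensional Schubert variety of $\Gr(r,d)$ with partition $(2,1)$ is a quadric cone. Some Schubert variety of $X$ maps birationally onto it. Its intersection number with three copies of the Schubert divisor pulled back from $\Gr(r,d)$ is $2$, so (1) fails.

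If $X$ is a projective space, then (1) is clear. If $F=\{1,d-1\}$ with $d\ge3$, then $X$ is a bilinear hypersurface in $\PP^{d-1}\times\PP^{d-1}$, and each Schubert variety is the intersection of $X$ with a product of linear spaces. An intersection of translates of Schubert varieties is therefore cut out by one bilinear form on a product of linear spaces. If it is finite, it is empty or a single reduced point. Taking general translates proves (1).
\end{proof}

\begin{rmk}
For $s=2$, the cycle constructed in the proof is that of the degeneration of the diagonal in \cite[Section~3.1]{Br2}. It has one component for each Schubert cell of $X$. The upper bound of \cite[Lemma~3.11]{Ha} is therefore attained for every flag type, which answers the question posed after that lemma.
\end{rmk}

The smallest Grassmannian excluded by Theorem~\ref{thm:flags} already fails for four lattices in one apartment.

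\begin{example}
Give $K(u_1,\dots,u_4)$ the Gauss valuation, and adjoin a root $q$ of the Eisenstein polynomial
\[
 u_3u_4q^2+\pi q-\pi u_1u_2.
\]
Then $v(q)=1/2$. The vector
\[
 (p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})=(1,\ u_1,\ u_3q,\ u_4q/\pi,\ u_2,\ q)
\]
satisfies the Pl\"ucker relation, and identifies this valued field with the function field of $\Gr(2,K^4)$. Let $\Gamma$ consist of the lattices $\bigoplus_j\pi^{-a_j}\O e_j$ with
\[
 a=(0,1,1,1),\quad(0,0,1,0),\quad(1,2,1,0),\quad(1,1,0,0).
\]
The pairs $ij$ minimizing $v(p_{ij})+a_i+a_j$ are, respectively, $\{12,13\}$, $\{12,24\}$, $\{14,34\}$ and $\{23,34\}$. The four reductions thus determine the residues of $u_1,\dots,u_4$, which are algebraically independent. Hence the centre of $v$ on $\M_2(\Gamma)$ is the generic point of a component of the special fibre.

If the special fibre were reduced at this point, the local ring would be a discrete valuation ring with uniformizer $\pi$. It would then equal the valuation ring of $v$, contradicting $v(q)=1/2$.
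\end{example}

\end{document}
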